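\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[T1]{fontenc}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Nor}{Nor}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Fit}{Fit}
\DeclareMathOperator{\wdim}{w.dim}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\pd}{pd}

\numberwithin{equation}{subsection}
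\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\setlist[enumerate]{label=$(\roman*)$}

\title{Regular loci over valuation rings via the Jacobian criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lyu (2026) characterized the valuation rings over which every finitely generated domain has quasi-compact open regular locus, and showed that normal loci over such rings are quasi-compact open as well.
We give a short proof of this theorem from Zariski's Jacobian criterion and an elementary lemma on $p$-independence.
It uses no theorem on finiteness of integral closure.
We also give a short proof of Lyu's Kodaira vanishing theorem in large residue characteristic.
\end{abstract}

\maketitle

Rings are commutative and unital, and fields count as valuation rings.
We write $Z(I)$ and $D(f)$ for the usual closed and open subsets of a spectrum, and $\kappa(\fp)$ for the residue field at $\fp$.
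The sets $Z(I)\cap D(f)$ with $I$ finitely generated generate the \emph{constructible topology}.

Flat and projective dimension are denoted by $\fd_A$ and $\pd_A$, and $\wdim A=\sup_M\fd_AM$.
We call a local ring \emph{regular} if it is coherent and $\wdim A<\infty$.
For Noetherian rings this is the usual notion.
The primes at which a ring $B$ is regular form the set $\Reg(B)$, and those at which it is a normal domain form $\Nor(B)$.

\section{Introduction}

\subsection{Overview}
Regularity of coherent rings goes back to Bertin \cite{Ber72}, and its local theory over valuation rings is due to Knaf \cite{Kna04}.
Lyu \cite{Lyu26} recently determined when regular loci over a valuation ring are open.
The purpose of this article is to give a simpler proof of that theorem, in full (\S\ref{sec:loci}).
One of the lemmas involved also leads to a short proof of Lyu's vanishing theorems (\S\ref{sec:vanishing}).
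We do not treat the direct summand theorem, Kunz's theorem, or cotangent complexes, which are separate topics of \cite{Lyu26}.

No result of \cite{Kna04}, \cite{Lyu25} or \cite{Lyu26} is assumed.
The classical facts on which the proof of openness rests are stated in \S\ref{subsec:quoted}.

\subsection{Openness of loci}
Consider two conditions on a valuation ring $V$.
\begin{itemize}
\item[(J)] Given $\fp\in\Spec V$ and a finite purely inseparable extension $F/\kappa(\fp)$, some finite $V/\fp$-subalgebra $C\subseteq F$ with fraction field $F$ has an element $g\neq0$ with $D(g)\subseteq\Reg(C)$.
\item[(P)] If $\fp$ is a nonzero\footnote{The restriction $\fp\neq0$ is explicit in \cite[Condition~3.2.8]{Lyu26}, and tacit in the introduction there.} prime and $\fp V_\fp$ is principal, then $V_\fp=V_f$ for some $f\notin\fp$.
\end{itemize}
Over a Noetherian ring, (J) alone is Nagata's criterion for openness of regular loci \cite[(32.B)]{Mat80}.
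Our main goal is the following.

\begin{Thm}[{\cite[Th.~1.2.2]{Lyu26}}; Theorem \ref{thm:reg} and Corollary \ref{cor:nor} below]\label{thm:main}
These conditions on a valuation ring $V$ are equivalent.
\begin{enumerate}
\item For each domain $B$ of finite type over $V$, the set $\Reg(B)$ is open and quasi-compact.
\item For each domain $B$ finite over $V$, the set $\Reg(B)$, which equals $\Nor(B)$, is open.
\item $V$ satisfies \textup{(J)} and \textup{(P)}.
\end{enumerate}
When they hold, $\Nor(B)$ is open and quasi-compact for each domain $B$ of finite type over $V$.
\end{Thm}

The substance of the theorem is that a regular point $\fq$, lying over $\fp\in\Spec V$, has a constructible neighborhood of regular points.
The Noetherian argument controls only the specializations of $\fq$.
But when $\fp$ is a union of smaller primes, every constructible neighborhood of $\fp$ contains some of them, and their fibers must be controlled too.
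To do this, Lyu cuts $B_\fq$ down to a valuation ring, passes to a spherically complete base, and approximates by valuation rings of finite rank.
The key input is that absolutely integrally closed Pr\"ufer domains are universally Japanese \cite{Lyu25}, which in turn rests on the generalized stability theorem \cite{Kuh10}.
For the normal locus, Lyu also uses a finite projection to affine space and an $S_2$-ification from \cite{Lyu25}.

We never extend the valued field.
Our observation is that (J) forces elements that are $p$-independent in $\kappa(\fp)$ to stay so in the nearby residue fields (Lemma \ref{lem:indep}).
A single Jacobian matrix then tests all nearby fibers, and one of its minors defines the required neighborhood (Theorem \ref{thm:spread}).
The assertion on normal loci follows from a statement about arbitrary coherent domains (Theorem \ref{thm:nor}).

We keep three things from Lyu's proof: the use of the constructible topology, the Nagata-style argument when $\fp V_\fp$ is principal, and the quadratic extension showing that (P) is necessary.
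Lemma \ref{lem:fiber} is due to Knaf, and we give direct proofs of the parts we need.

\subsection{Vanishing theorems}
For a closed subscheme $X\subseteq\bP^r_V$ that is flat of pure relative dimension $d$ over $V$, put
$\omega_X=\mathcal{E}xt^{r-d}_{\cO_{\bP^r_V}}(\cO_X,\cO_{\bP^r_V}(-r-1))$.

\begin{Thm}[{\cite[Th.~1.6.1]{Lyu26}}; Corollary \ref{cor:vanishing} below]
Suppose that such an $X$ has regular local rings and is cut out by at most $m$ forms of degree at most $n$.
If the residue characteristic of $V$ exceeds a constant depending only on $r,m,n$, then $H^j(X,\omega_X(1))=0$ for $j>0$.
\end{Thm}

Lyu first proves vanishing in residue characteristic zero, and then transfers it through an infinite product of valuation rings.
We obtain both cases at once by resolving the singularities of the parameter space.

\section{Preliminary facts}

\subsection{Quoted results}\label{subsec:quoted}

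\begin{Thm}\label{thm:facts}
\leavevmode
\begin{enumerate}
\item\label{fact:fp} A torsion-free algebra of finite type over a valuation ring is flat, finitely presented, and coherent.
\item\label{fact:coh} Coherence passes to localizations.
Over a coherent ring, finitely presented modules are stable under kernels, cokernels and $\Hom$.
If $A$ is coherent and local with residue field $k$, then $\pd_AM=\sup\{i\mid\Tor_i^A(k,M)\neq0\}$ for finitely presented $M$, and $\wdim A=\fd_Ak$ is the supremum of these numbers.
\item\label{fact:normal} A regular local ring is a normal domain.
\item\label{fact:prufer} The integral closure of a valuation ring in an algebraic extension of its fraction field is a Pr\"ufer domain, that is, its local rings are valuation rings.
\item\label{fact:top} The constructible topology of a spectrum is compact.
A subset that is open in this topology and stable under generalization is Zariski open.
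\end{enumerate}
\end{Thm}
\begin{proof}
The references are \cite[I, Cor.~3.4.7]{RG71} and \cite[Cor.~7.3.4]{Gla89} for \ref{fact:fp};
\cite[\S\S2.4--2.5]{Gla89} for \ref{fact:coh};
\cite[Cor.~4.3]{Ber72} for \ref{fact:normal};
\cite[Th.~101]{Kap74} for \ref{fact:prufer};
and \cite[Tags 0901, 0903]{Stacks} for \ref{fact:top}.
\end{proof}

Let $k$ be a field of characteristic $p>0$.
Elements $a_1,\dots,a_r\in k$ are \emph{$p$-independent} if the monomials $a^\alpha$ with $0\le\alpha_j<p$ are linearly independent over $k^p$.
Such elements extend to a $p$-basis $\Lambda$ of $k$, and there are derivations $\partial/\partial a$ $(a\in\Lambda)$ of $k$ dual to $\Lambda$ \cite[\S26]{Mat86}.
We let them act on polynomials through the coefficients.
In characteristic zero we put $\Lambda=\emptyset$.

\begin{Thm}[{Zariski \cite{Zar47}; see \cite[\S30]{Mat86}}]\label{thm:zariski}
Let $\fn$ be a prime of $k[T_1,\dots,T_n]$.
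Elements $f_1,\dots,f_c\in\fn$ are part of a regular system of parameters of $k[T]_\fn$ if and only if the mixed Jacobian matrix
\[
\bigl(\,\partial f_i/\partial a\ \big|\ \partial f_i/\partial T_l\,\bigr)\qquad(a\in\Lambda,\ 1\le l\le n)
\]
has rank $c$ over $\kappa(\fn)$.
In particular, algebras of finite type over $k$ have open regular locus.
\end{Thm}

\subsection{Regularity and fibers}
The first lemma is standard; compare \cite[Th.~3.1.3]{Gla89}.

\begin{Lem}\label{lem:descent}
If $A\to A'$ is a local map of local rings and $A$ is coherent, then
\[\wdim A\le\fd_AA'+\wdim A'.\]
\end{Lem}
\begin{proof}
Let $k\subseteq k'$ be the residue fields.
Since $k'$ is a nonzero $k$-vector space, we have
$\wdim A=\fd_Ak=\fd_Ak'\le\fd_AA'+\fd_{A'}k'$.
\end{proof}

\begin{Lem}[{cf.\ \cite[Th.~1 and Th.~2.9]{Kna04}}]\label{lem:fiber}
Let $B$ be a torsion-free algebra with $n$ generators over a valuation ring $V$.
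Let $\fq\in\Spec B$ lie over $\fp$, and put $A=B_\fq$ and $\overline A=A/\fp A$.
\begin{enumerate}
\item\label{fiber:up} We have $\wdim A\le1+\wdim\overline A$. In particular, $A$ is regular if $\overline A$ is.
\item\label{fiber:down} If $A$ is regular and $\fp V_\fp$ is zero or not principal, then $\overline A$ is regular.
\item\label{fiber:bound} A finitely presented $A$-module $M$ with $\pd_AM<\infty$ has $\pd_AM\le n+1$.
\end{enumerate}
\end{Lem}
\begin{proof}
We may assume $V=V_\fp$. Let $k$ be the residue field of $A$.

\ref{fiber:up}
The ideal $\fp$ is flat, so $\fd_VV/\fp\le1$.
Hence $\fd_A\overline A\le1$ by flat base change, and Lemma \ref{lem:descent} applies.

\ref{fiber:down}
An element of $\fp\setminus\fp^2$ would generate $\fp$, so $\Tor_1^V(V/\fp,V/\fp)=\fp/\fp^2=0$.
As $k$ is a vector space over $V/\fp$, we get $\Tor_i^V(V/\fp,k)=0$ for $i>0$.
A free resolution of $k$ over $A$ is a flat resolution over $V$, so it reduces modulo $\fp$ to a free resolution of $k$ over $\overline A$.
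Thus $\Tor_i^{\overline A}(k,k)=\Tor_i^A(k,k)$ vanishes for large $i$, and the Noetherian ring $\overline A$ is regular.

\ref{fiber:bound}
Write $A$ as a quotient of a local ring $R$ of $V[T_1,\dots,T_n]$.
By \ref{fiber:up}, $\wdim R\le n+1$.
Assume $M\ne0$, let $e=\pd_AM$, and let $h$ be the largest integer for which the $k$-vector space $\Tor^R_h(k,A)$ is nonzero.
In the spectral sequence
\[
E^2_{ij}=\Tor^A_i(\Tor^R_j(k,A),M)\ \Longrightarrow\ \Tor^R_{i+j}(k,M),
\]
the terms with $i>e$ or $j>h$ vanish, while $E^2_{eh}\neq0$.
So $\Tor^R_{e+h}(k,M)\ne0$, and $e\le n+1$.
\end{proof}

Bertin's definition of regularity asks only that each finitely generated ideal have finite projective dimension.
By \ref{fiber:bound}, it agrees with ours for the rings in Theorem \ref{thm:main}.

\section{Openness of loci}\label{sec:loci}

In this section $V$ is a valuation ring.

\subsection{Spreading out a regular fiber}
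The next lemma is the only place where we use (J) directly.

\begin{Lem}\label{lem:indep}
Assume \textup{(J)}.
Let $\fp\in\Spec V$ with $\operatorname{char}\kappa(\fp)=p>0$, and let $a_1,\dots,a_r\in V$ be $p$-independent in $\kappa(\fp)$.
Then there is $s\in V\setminus\fp$ such that they are $p$-independent in $\kappa(\fp')$ for all $\fp'\in Z(p)\cap D(s)$.
\end{Lem}
\begin{proof}
Let $\Sigma\subseteq V$ be the set of sums
\[
u=\sum_{0\le\alpha_j<p}c_\alpha^p\,a^\alpha,\qquad c_\alpha\in V,\quad\text{some }c_\alpha=1.
\]
Let $\fp'$ be a prime containing $p$.
Since $V/\fp'$ is a valuation ring, a nontrivial relation $\sum c_\alpha^pa^\alpha=0$ in $\kappa(\fp')$ can be divided by a coefficient of least value.
Hence the $a_j$ are $p$-independent in $\kappa(\fp')$ if and only if $\fp'\cap\Sigma=\emptyset$.
In particular $\fp\cap\Sigma=\emptyset$.

Put $\overline V=V/\fp$ and $W=\overline V[a_1^{1/p},\dots,a_r^{1/p}]\subseteq\kappa(\fp)^{1/p}$.
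By $p$-independence, $W$ is free over $\overline V$ on the monomials $a^{\alpha/p}$.
Take $C$ and $g$ as in (J) for $F=\Frac W$.
Both $W$ and $C$ are finite over $\overline V$ and span $F$ over $\kappa(\fp)$.
Clearing denominators, we find $b\in V\setminus\fp$ with $W_b=C_b$ and $1/g\in C_b$.
Then $W_b$ is normal by Theorem \ref{thm:facts}\ref{fact:normal}.

If $\overline V_b$ is a field, every prime in $D(b)$ is contained in $\fp$ and therefore misses $\Sigma$, so $s=b$ works.
Otherwise, choose $s\in V\setminus\fp$ that is not a unit in $\overline V_b$.
Suppose that some $\fp'\in D(s)$ contains an element $u\in\Sigma$.
Then $u$ does not divide $s^p$, so $s^p$ divides $u$.
The element
\[
w=\sum_\alpha\frac{c_\alpha}{s}\,a^{\alpha/p}\in F
\]
thus satisfies $w^p=u/s^p\in\overline V$.
By normality $w\in W_b$, so its coordinates $c_\alpha/s$ lie in $\overline V_b$.
One of them is $1/s$, a contradiction.
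\end{proof}

\begin{Thm}\label{thm:spread}
Assume \textup{(J)}.
Let $B$ be a flat finitely presented $V$-algebra, and let $\fq\in\Spec B$ lie over $\fp$.
If $B_\fq/\fp B_\fq$ is regular, there are $\pi\in\fp$ and $g\in B\setminus\fq$ such that the fibers of $V\to B$ are regular at all points of $Z(\pi B)\cap D(g)$.
\end{Thm}
\begin{proof}
Write $B=P/I$ with $P=V[T_1,\dots,T_n]$.
Let $\fQ\subseteq P$ be the preimage of $\fq$, and put $k=\kappa(\fp)$.
By flatness, $I_\fQ/\fp I_\fQ$ is the kernel of the surjection $P_\fQ/\fp P_\fQ\to B_\fq/\fp B_\fq$ of Noetherian regular local rings.
It is therefore generated by part of a regular system of parameters, which we may take to be the images of $f_1,\dots,f_c\in I$.
Since $I$ is finitely generated, Nakayama's lemma shows that the $f_i$ generate $I$ near $\fQ$.
So it suffices to treat $P/(f_1,\dots,f_c)$, and we are free to multiply the $f_i$ by elements outside $\fQ$.

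If $\operatorname{char}k=0$, Theorem \ref{thm:zariski} gives a $c\times c$ minor $\Delta\notin\fQ$ of $(\partial f_i/\partial T_l)$.
The same theorem, applied to each fiber, shows that $\pi=0$ and $g=\Delta$ work.

Let $\operatorname{char}k=p>0$.
Choose a $p$-basis of $k$.
After replacing some members by their inverses, it lies in $V/\fp$.
Finitely many members, with lifts $a_1,\dots,a_r\in V$, generate over $k^p$ a field containing the images of all coefficients of the $f_i$.
After we multiply the $f_i$ by $b^p$ for a suitable $b\in V\setminus\fp$, each coefficient is congruent modulo $\fp$ to a sum $\sum c_\alpha^pa^\alpha$ with $c_\alpha\in V$.
That is,
\[
f_i\equiv G_i(a,T)\pmod{\fp P},
\]
where every coefficient of $G_i\in V[Y_1,\dots,Y_r,T]$ is a $p$th power.
Let $\pi\in\fp$ generate the ideal of $V$ generated by $p$ and the coefficients of the differences $f_i-G_i(a,T)$.
Take $s$ from Lemma \ref{lem:indep}, and form the matrix
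\[
M=\left(\ \frac{\partial G_i}{\partial Y_j}(a,T)\ \middle|\ \frac{\partial G_i}{\partial T_l}(a,T)\ \right)
\]
with entries in $P$.

Let $\fp'\in Z(\pi)\cap D(s)$.
Then $a_1,\dots,a_r$ extend to a $p$-basis of $\kappa(\fp')$, and $f_i=G_i(a,T)$ in $\kappa(\fp')[T]$.
Derivations of $\kappa(\fp')$ kill $p$th powers.
By the chain rule, the mixed Jacobian matrix of the $f_i$ over $\kappa(\fp')$ is therefore the image of $M$, up to zero columns.
For $\fp'=\fp$, Theorem \ref{thm:zariski} gives a $c\times c$ minor $\Delta\notin\fQ$ of $M$.
For general $\fp'$, it shows that the fiber is regular wherever $\Delta$ does not vanish.
Take $g=s\Delta$.
\end{proof}

\subsection{The regular locus}

\begin{Thm}\label{thm:reg}
These conditions on $V$ are equivalent.
\begin{enumerate}
\item\label{reg:all} $\Reg(B)$ is open and quasi-compact for each domain $B$ of finite type over $V$.
\item\label{reg:finite} $\Reg(B)$ is open for each domain $B$ finite over $V$.
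\item\label{reg:JP} $V$ satisfies \textup{(J)} and \textup{(P)}.
\end{enumerate}
\end{Thm}
Clearly \ref{reg:all} implies \ref{reg:finite}.

\begin{proof}[Proof that \ref{reg:finite} implies \ref{reg:JP}]
A finite extension $F/\kappa(\fp)$ is the fraction field of some finite $V/\fp$-subalgebra $C$.
The open set $\Reg(C)$ contains the generic point, which gives (J).

For (P) we follow \cite[proof of Th.~3.2.11]{Lyu26}.
Let $0\ne\pi\in\fp$ generate $\fp V_\fp$.
Then $\pi$ is not a square in $\Frac V$, so $B=V[T]/(T^2-\pi)$ is a domain.
The ring $B_\fp$ is local with maximal ideal $(T)$, so its residue field has flat dimension one and $B_\fp$ is regular.
Since $\Spec B\to\Spec V$ is closed, there is $f\in V\setminus\fp$ with $\Spec B_f\subseteq\Reg(B)$.
In particular $B_f=V_f\oplus V_fT$ is normal.
For any $y\in V\setminus\fp$ we have $(T/y)^2=\pi/y^2\in V$, so $T/y\in B_f$ and $1/y\in V_f$.
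Thus $V_\fp=V_f$.
\end{proof}

\begin{proof}[Proof that \ref{reg:JP} implies \ref{reg:all}]
Both conditions pass to $V/\fp_0$ for a prime $\fp_0$.
This is clear for (J).
For (P), let $\fp\supsetneq\fp_0$.
A lift of a generator of $\fp V_\fp/\fp_0V_\fp$ divides every element of $\fp_0$, and so generates $\fp V_\fp$.
We may therefore assume $V\subseteq B$, so that $B$ is flat, finitely presented and coherent.

\emph{Openness.}
The set $\Reg(B)$ is stable under generalization.
By Theorem \ref{thm:facts}\ref{fact:top}, it suffices to show that it contains a constructible neighborhood of each of its points $\fq$.
Put $\fp=\fq\cap V$.

If $\fp V_\fp$ is zero or not principal, the fiber is regular at $\fq$ by Lemma \ref{lem:fiber}\ref{fiber:down}.
Theorem \ref{thm:spread} gives a constructible neighborhood of $\fq$ on which the fibers are regular, and it lies in $\Reg(B)$ by Lemma \ref{lem:fiber}\ref{fiber:up}.

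Otherwise we argue as in Step~1 of \cite[proof of Th.~3.2.11]{Lyu26}.
By (P), after inverting one element of $V\setminus\fp$ the ideal $\fp$ is maximal and principal.
As $B/\fp B$ is Noetherian, $\fq$ is then finitely generated.
So $B/\fq$ has a resolution by finite free $B$-modules.
A high enough syzygy is free at $\fq$, and hence on a neighborhood $D(g)$ of $\fq$, because it is finitely presented.
Since $B/\fq$ is a domain of finite type over a field, we may shrink $D(g)$ so that $(B/\fq)_g$ is regular.
For $\fq'\in Z(\fq)\cap D(g)$, Lemma \ref{lem:descent} applied to $B_{\fq'}\to(B/\fq)_{\fq'}$ shows that $\fq'\in\Reg(B)$.

\emph{Quasi-compactness.}
Suppose $B$ has $n$ generators.
Every finitely presented $B_\fq$-module comes from a finitely presented $B$-module, so Lemma \ref{lem:fiber}\ref{fiber:bound} gives
\[
\Reg(B)=\bigcap_MU_M,\qquad U_M=\{\fq\mid\pd_{B_\fq}M_\fq\le n+1\},
\]
where $M$ runs over the finitely presented $B$-modules.
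Here $U_M$ is the free locus of a finitely presented $(n+1)$st syzygy $N$ of $M$.
As $B$ is a domain, its complement is defined by the finitely generated ideal $\Fit_\rho(N)$, where $\rho$ is the generic rank of $N$.
So $\Reg(B)$ is closed in the compact constructible topology, and is therefore quasi-compact.
\end{proof}

\subsection{The normal locus}
Let $B$ be a coherent domain with fraction field $K$.
For a nonzero finitely generated ideal $I$, put $I^{-1}=\{z\in K\mid zI\subseteq B\}\cong\Hom_B(I,B)$.
This module is finitely presented, and its formation commutes with localization.
Induction on $m$ gives, for $z\in K$,
\begin{equation}\label{eq:powers}
I^{-1}=B\ \text{ and }\ zI^m\subseteq B\quad\Longrightarrow\quad z\in B.
\end{equation}
The next result is a form of Serre's normality criterion.
The last paragraph of its proof is a known argument from multiplicative ideal theory; compare \cite{Zaf78}.

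\begin{Thm}\label{thm:nor}
Let $B$ be a coherent domain with $\Reg(B)=\Spec B\setminus Z(J)$ for a finitely generated ideal $J$.
Then $\Nor(B)=\Spec B\setminus\Supp(J^{-1}/B)$, and this set is open and quasi-compact.
\end{Thm}
\begin{proof}
The generic point is regular, so $J\neq0$.
The support of the finitely presented module $J^{-1}/B$ is defined by its finitely generated zeroth Fitting ideal.
It remains to show, for $B$ local, that $B$ is normal if and only if $J^{-1}=B$.
For $z\in K$ put $\fc_z=\{b\in B\mid bz\in B\}$.

Suppose $J^{-1}=B$, and let $z\in K$ be integral over $B$.
Regular points are normal, so $Z(\fc_z)\subseteq Z(J)$.
Hence $J^m\subseteq\fc_z$ for some $m$, and $z\in B$ by \eqref{eq:powers}.

Conversely, suppose $B$ is normal and $z\in J^{-1}\setminus B$.
Localizing at a minimal prime of $\fc_z$, we may assume that the maximal ideal is $\fm=\sqrt{\fc_z}$.
We still have $z\notin B$, and $B$ is not regular because $J\subseteq\fc_z\subseteq\fm$.
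We reach a contradiction by showing that $B$ is a valuation ring.

Let $\fa\neq0$ be a finitely generated ideal, and let $I$ be the finitely generated ideal $\fa\fa^{-1}$.
An element of $I^{-1}$ multiplies the nonzero finite module $\fa^{-1}$ into itself, so it is integral over $B$.
Thus $I^{-1}=B$.
If $I\subseteq\fm$, then $I^m\subseteq\fc_z$ for some $m$, and \eqref{eq:powers} would give $z\in B$.
So $I=B$.
Hence $\fa$ is invertible, and therefore principal.
\end{proof}

\begin{Cor}\label{cor:nor}
Let $B$ be a domain of finite type over $V$.
If $V$ satisfies \textup{(J)} and \textup{(P)}, then $\Nor(B)$ is open and quasi-compact.
For arbitrary $V$, if $B$ is finite over $V$, then $\Nor(B)=\Reg(B)$.
\end{Cor}
\begin{proof}
Let $\overline V$ be the image of $V$ in $B$.
Since $B$ is torsion-free over $\overline V$, it is coherent, and Theorems \ref{thm:reg} and \ref{thm:nor} give the first assertion.
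If $B$ is finite and $B_\fq$ is normal, then $B_\fq$ contains the integral closure of $\overline V$ in $\Frac B$.
By Theorem \ref{thm:facts}\ref{fact:prufer}, it dominates a valuation ring of $\Frac B$.
So it equals that valuation ring and is regular.
The other inclusion is Theorem \ref{thm:facts}\ref{fact:normal}.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.
The version for integral schemes of finite type follows by taking a finite affine cover.

\section{Vanishing theorems}\label{sec:vanishing}

This section is independent of \S\ref{sec:loci}.
It uses three further known results.
\begin{itemize}
\item Varieties over $\bQ$ have projective resolutions of singularities \cite{Hir64}.
\item If $f\colon Y\to T$ is a projective morphism of smooth $\bQ$-schemes and $\cL$ is $f$-ample, then $R^jf_*(\omega_{Y/\bQ}\otimes\cL)=0$ for $j>0$ \cite[Th.~1-2-3]{KMM87}.
\item If $\cX$ is projective over a Noetherian scheme $S$, there is a monomorphism $S^\flat\to S$ of finite type through which a morphism $T\to S$ factors exactly when $\cX_T$ is flat over $T$ \cite[Tag 05UH]{Stacks}.
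\end{itemize}

\subsection{Vanishing in a family}
The descent of regularity in the following proof comes from \cite[proof of Th.~10.1.1]{Lyu26}.
Lyu also spreads out Kodaira vanishing for smooth families, and uses $S^\flat$, in \cite[Rem.~10.3.2 and Th.~10.3.3]{Lyu26}.
What we add is the induction on the parameter space.

\begin{Thm}\label{thm:family}
Let $S$ be of finite type over $\bZ$, let $\cX\subseteq\bP^r_S$ be a closed subscheme, and let $\cL$ be an $S$-ample invertible sheaf on $\cX$.
Then some integer $N\geq1$ has the following property.

Let $V$ be a valuation ring in which $N$ is invertible, and let $\varphi\colon\Spec V\to S$ be a morphism.
If $X=\cX\times_S\Spec V$ is flat of pure relative dimension $d$ over $V$ and has regular local rings, then $\omega_X$ is invertible and $H^j(X,\omega_X\otimes\cL|_X)=0$ for $j>0$.
\end{Thm}
\begin{proof}
Replacing $S$ by $S^\flat$, we may assume that $f\colon\cX\to S$ is flat.

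\emph{The case where $S$ is regular.}
The non-regular locus of $\cX$ is closed, since $\cX$ is of finite type over $\bZ$.
Let $S^\circ$ be the open complement of its image in $S$.
We claim that every $\varphi$ as in the statement factors through $S^\circ$.
Let $s$ be the image of the closed point, put $R=\cO_{S,s}$, and let $y\in f^{-1}(s)$.
Choose $x$ over $y$ in the closed fiber of $X$.
Then $\cO_{X,x}$ is a localization of $\cO_{\cX,y}\otimes_RV$, so flatness of $f$ gives
\[
\fd_{\cO_{\cX,y}}\cO_{X,x}\le\fd_RV<\infty.
\]
By Lemma \ref{lem:descent}, $\cO_{\cX,y}$ is regular.
Hence $s\in S^\circ$, which proves the claim.

We may thus replace $S$ by $S^\circ$.
Now $\cX$ is regular, so $\cX\subseteq\bP^r_S$ is a regular immersion.
Let $\mathcal N$ be its normal bundle, and put $\omega=(\det\mathcal N)(-r-1)$.
By flatness, the local Koszul resolutions of $\cO_\cX$ pull back to resolutions of $\cO_X$.
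These have length $r-d$, as one sees on a fiber.
Dualizing them identifies $\omega_X$ with the invertible sheaf $\omega|_X$.

Over $\bQ$, adjunction shows that $\omega$ differs from $\omega_{\cX_\bQ/\bQ}$ by an invertible sheaf from $S_\bQ$.
So the coherent sheaves $R^jf_*(\omega\otimes\cL)$ with $j>0$ vanish on $S_\bQ$.
They are zero for $j>r$, so a single integer $N\geq1$ kills all of them.
If $N$ is invertible in $V$, it is invertible in $R$.
The alternating \v{C}ech complex of $\omega\otimes\cL$ on $\cX_R$ is then a bounded complex of flat $R$-modules, exact in positive degrees.
It stays exact in positive degrees after tensoring with $V$, which is the required vanishing.

\emph{The general case.}
As $V$ is local, a finite affine cover reduces us to $S$ affine.
By Noetherian induction, assume the theorem for all proper closed subschemes of $S$.
As $V$ is a domain, we may then assume that $S$ is integral.
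If $S$ has characteristic $p>0$, take $N=p$.

Otherwise, spread out a resolution of $S_\bQ$.
For some $N_0\geq1$, this gives a projective morphism $S'\to S[1/N_0]$, with $S'$ smooth over $\bZ$, that is an isomorphism over a nonempty open set $U$.
Let $N_1$ work for the pullback of $(\cX,\cL)$ to $S'$, and let $N_2$ work for its restriction to $(S\setminus U)_{\mathrm{red}}$.
We show that $N=N_0N_1N_2$ works for $S$.
If $\varphi$ sends the generic point into $U$, it lifts to $S'$ by the valuative criterion of properness.
If not, it factors through $(S\setminus U)_{\mathrm{red}}$.
In both cases the conclusion holds.
\end{proof}

\subsection{Residue characteristic large or zero}

\begin{Cor}[{\cite[Th.~10.1.1, 10.3.1 and 10.3.3]{Lyu26}}]\label{cor:vanishing}
Let $V$ be a valuation ring of residue characteristic $p\geq0$.
Let $X\subseteq\bP^r_V$ be a closed subscheme with regular local rings, flat of pure relative dimension $d$ over $V$.
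\begin{enumerate}
\item If $X$ is cut out by at most $m$ forms of degree at most $n$, then $H^j(X,\omega_X(1))=0$ for $j>0$ once $p$ exceeds a constant $C(r,m,n)$.
\item If $X$ has Hilbert polynomial $H$, the same holds once $p$ exceeds a constant $C(r,H)$.
\item If $p=0$, then $\omega_X$ is invertible and $H^j(X,\omega_X\otimes\cL)=0$ for $j>0$ and every ample invertible sheaf $\cL$.
\end{enumerate}
\end{Cor}
\begin{proof}
Apply Theorem \ref{thm:family}.
For $(i)$, let $S$ be the finite disjoint union of the affine spaces over $\bZ$ that parametrize $m$-tuples of forms of prescribed degrees at most $n$.
For $(ii)$, let $S$ be the Hilbert scheme of $\bP^r_\bZ$ for $H$.
In both cases take $\cL=\cO(1)$ and $C=N$.
For $(iii)$, $X$ is finitely presented by Theorem \ref{thm:facts}\ref{fact:fp}.
So $X$ and the ample sheaf $\cL$ descend to a finitely generated subring of $V$, whose spectrum we take as $S$.
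Every $N\geq1$ is invertible in $V$.
\end{proof}

\end{document}
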